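\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\highdeg}{\mathsf{highdeg}}
\newcommand{\eps}{\varepsilon}

\title{Finding Super-spreaders from Noisy Infection Times}
\author{Claude}
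\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An epidemic spreads on an unknown $n$-vertex graph, and each infection time is reported with an error. With exact times, one cascade is known to reveal whether the graph has a super-spreader of degree $n^\alpha$, for any $\alpha>1/2$. We determine when this phenomenon survives noise, for graphs whose other degrees are bounded. This answers a question of Mossel and Sridhar.

The answer depends on the exponential decay rate of the characteristic function of the noise. The critical exponent for detection from a constant number of cascades is $1/2$ if this rate is zero, lies strictly between $1/2$ and $1$ if it is positive and finite, and is $1$ if it is infinite. In particular, one cascade suffices for all $\alpha>1/2$ under \emph{any} distribution of reporting delays, even an unknown one. In contrast, arbitrarily small Gaussian errors or arbitrarily fine rounding force $\Omega(\log n/\log\log n)$ cascades for \emph{every} $\alpha<1$. We also prove that under every known additive noise law, and under rounding, $O(\log n)$ cascades locate all super-spreaders and recover all edges among the other vertices. This order is optimal. Thus bounded-degree networks can be recovered exactly from logarithmically many noisy cascades.
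\end{abstract}

\section{Introduction}

Records of an epidemic rarely contain the moment at which anyone was infected. Symptoms appear after an incubation period, tests take time, dates are recalled imperfectly, and cases are tallied by the day. These errors are often comparable to the time between successive transmissions, so they can reverse the order of infections.

Most guarantees for learning a network from cascades nevertheless assume exact times. The assumption matters most for methods that use very few cascades. Mossel and Sridhar \cite{MS} showed that vertices of degree $n^\alpha$, $\alpha>3/4$, can be located from a constant number of cascades, and that this is impossible for $\alpha<1/2$. Brandenberger, Mossel and Sridhar \cite{BMS} then proved that $1/2$ is the true threshold. Both algorithms look for a kink in the infection curve inside a time window of vanishing length, and an error of constant size smears that kink out. Both papers leave delayed and quantized observations as an open problem.
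\begin{center}
\emph{Which timing errors preserve inference from a few cascades,\\ and how many cascades are needed under the others?}
\end{center}
We find that the shape of the error matters more than its size. Long, heavy-tailed delays do not move the $\sqrt n$ threshold for detection, while rounding to any fixed precision destroys it.

\subsection{Summary of contributions}

We consider connected graphs with a bounded number of vertices of degree at least $n^\alpha$, all other degrees being bounded. \emph{Detection} means deciding whether a high-degree vertex exists. \emph{Estimation} means finding all of them.

Our first result is a trichotomy for the smallest exponent $\alpha_c$ above which detection is possible from a constant number of cascades (Table \ref{tab}). For the positive part, we show that the Fourier transform of the infection times of any bounded-degree graph decays exponentially until it reaches the level $\sqrt n$, whereas the contribution of a super-spreader decays like $1/\omega$. For the negative part, we build graphs of maximum degree four that reproduce the effect of a super-spreader, in all cascades at once, at every frequency that the noise lets through.

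Our second result shows that the cost of noise is at most logarithmic. With $O(\log n)$ cascades one can estimate the high-degree vertices and recover the graph induced on the others. The noise law must be known, but is otherwise arbitrary.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
Observations & $\alpha_c$ & Cascades for estimation ($\alpha>3/4$)\\ \hline
Exact times \cite{MS,BMS} & $1/2$ & $O(1)$\\
Exponential, uniform or log-normal delays & $1/2$ & $\Theta(\log n)$\\
Logistic or Cauchy errors & in $(1/2,1)$ & $\Theta(\log n)$\\
Gaussian errors & $1$ & $\Theta(\log n)$\\
Rounding & $1$ & $\Theta(\log n)$
\end{tabular}
\caption{Examples of our results. The last four rows hold at every fixed noise scale, and their last entries hold for all $\alpha\in(0,1)$.}
\label{tab}
\end{table}

\subsection{Related Work}

The sample complexity of recovering a graph from exact infection times was studied by Netrapalli and Sanghavi \cite{NS} in discrete time and by Abrahao, Chierichetti, Kleinberg and Panconesi \cite{ACKP} in continuous time. The latter showed that $O(\log n)$ cascades suffice for bounded degrees. Hoffmann and Caramanis \cite{HC} introduced noisy times, in a discrete-time model where cascades can die out. They recover the structure from the final infected sets, with sample sizes at least linear in $n$. In our model every vertex is eventually infected, so those sets carry no information.

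The closest works are \cite{MS,BMS}. Their program has recently been extended to epidemics with reinfection \cite{SG} and to planted dense subgraphs \cite{DMT}. Experiments in \cite{BMS} suggest some robustness to noise and quantization, but we know of no earlier theorem on super-spreaders in that setting. Our test develops the idea of \cite{BMS} that the baseline infection rate is smooth to high order. In nonparametric statistics, jumps observed through a convolution were studied by Neumann \cite{Neu} and by Goldenshluger, Tsybakov and Zeevi \cite{GTZ}, who showed that smoothness away from the jump governs the difficulty.

Our lower bound takes from \cite{MS} the use of long paths, randomly attached leaves, and conditioning on all other infection times. Its new feature is a cancellation that hides signals far above $\sqrt n$. It needs the infection profile of a random cubic graph. Limiting profiles of this kind are well known \cite{BHH,BR}; we prove a version for a fixed graph with polynomial error. Our recovery algorithm checks candidate neighborhoods against all small competitors, following Bresler, Mossel and Sly \cite{BrMS}.

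\subsection{Definitions and Main Results}

\paragraph{Notation.} For $G=(V,E)$ with $|V|=n$, let $\cN(v)$ be the neighborhood of $v$ and $\cut(S)$ the number of edges leaving $S$. We write $\widehat\nu(\omega)=\int e^{\ii\omega x}\nu(dx)$, identify measures with their densities when these exist, and use $\|\cdot\|_1$ for the total variation norm. ``With high probability'' means with probability $1-o(1)$ as $n\to\infty$. Constants $c,C>0$ may change from line to line and never depend on $n$ or on the number of cascades.

\paragraph{Graphs and cascades.} As in \cite{MS}, $\cG(n,m,d,D)$ is the class of connected $n$-vertex graphs in which at most $m$ vertices have degree at least $D$ and the rest have degree at most $d$. The former vertices make up $\highdeg(G)$; the latter are called low-degree. Throughout, $m$ and $d$ are fixed and $D=n^\alpha$ with $\alpha\in(0,1)$ fixed.

In the Susceptible-Infected (SI) process, a source $v_0$ is infected at time $0$, and a susceptible vertex $v$ becomes infected at rate $|\cN(v)\cap\cI(t)|$, where $\cI(t)$ is the infected set. Its infection time is $T(v)$. We observe $K$ independent cascades, whose sources are arbitrary and unknown.

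\paragraph{Noisy observations.} Let $\xi_i(v)$ be i.i.d.\ with a fixed law $\nu$, independent of the cascades. In cascade $i$, vertex $v$ reports
\[
Y_i(v)=T_i(v)+\xi_i(v)\quad\text{(\emph{additive noise})}\qquad\text{or}\qquad Y_i(v)=\big\lfloor (T_i(v)+\xi_i(v))/h\big\rfloor\quad\text{(\emph{rounding})},
\]
where $h>0$ is fixed. Rounding with $\xi=0$ is called \emph{pure rounding}. We say that $\nu$ \emph{has a moment} if $\E|\xi|^\beta<\infty$ for some $\beta>0$.

\begin{definition}
The lower and upper decay rates of $\nu$ are
\begin{align*}
a_-(\nu)&=\liminf_{\omega\to\infty}\frac{-\log|\widehat\nu(\omega)|}{\omega},\\
a_+(\nu)&=\inf\Big\{b>0:\ \mathrm{Leb}\{\omega\in[0,W]:|\widehat\nu(\omega)|<e^{-bW}\}=o(W)\text{ as }W\to\infty\Big\}.
\end{align*}
Then $0\le a_-\le a_+\le\infty$. If they agree, their common value is the \emph{decay rate}.
\end{definition}

The definition of $a_+$ discounts isolated zeros of $\widehat\nu$. Logistic and Cauchy laws have positive finite decay rates, and Gaussian laws have infinite rate.

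\paragraph{Detection.} Detection is \emph{possible} if some test decides whether $\highdeg(G)=\emptyset$ with error probability $o(1)$, uniformly over $G\in\cG(n,m,d,n^\alpha)$ and the sources. Let $\alpha_c$ be the infimum of those $\alpha$ for which it is possible with some constant $K$, and let $\alpha_c=1$ if there are none.

\begin{theorem}\label{thm:tri}
Let $d\ge4$ and $m\ge1$. Consider additive noise whose law has a moment and has decay rate $a$. Then
\[
\alpha_c=\tfrac12\ \text{ if }a=0,\qquad \tfrac12<\alpha_c<1\ \text{ if }0<a<\infty,\qquad \alpha_c=1\ \text{ if }a=\infty.
\]
\end{theorem}

This follows at once from the next two theorems.

\begin{theorem}\label{thm:pos}
Under additive noise, detection is possible from a single cascade whenever
\begin{equation}\label{eq:cond}
\alpha-\tfrac12>160\,md\,(1-\alpha)\,a_+(\nu).
\end{equation}
If $a_+(\nu)=0$, the test does not depend on $\nu$. Every probability law on $[0,\infty)$ has $a_+(\nu)=0$.
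\end{theorem}

Say that $K$ cascades \emph{hide} degree $n^\alpha$ if there are two distributions on $\cG(n,1,4,n^\alpha)$, one on graphs with no high-degree vertex and one on graphs with exactly one, such that the reports of $K$ cascades from a fixed source have laws at total variation distance $o(1)$.

\begin{theorem}\label{thm:neg}
\begin{enumerate}
\item[(a)] Assume either additive noise where $\nu$ has a moment and $a_-(\nu)=\infty$, or rounding where $\E e^{c|\xi|}<\infty$ for some $c>0$ and $\widehat\nu$ has no zero in $[-\pi/h,\pi/h]$. For every $\alpha<1$ there is $c_\alpha>0$ such that $K\le c_\alpha\log n/\log\log n$ cascades hide degree $n^\alpha$.
\item[(b)] Under any additive noise, every constant number of cascades hides degree $n^\alpha$ for $\alpha<1/2$. If $\nu$ has a moment and $a_-(\nu)>0$, this holds for $\alpha<1/2+c_\nu$, where $c_\nu>0$.
\end{enumerate}
\end{theorem}

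Part (a) covers Gaussian errors, pure rounding, and gamma-distributed delays followed by rounding.

\paragraph{Estimation and recovery.}

\begin{theorem}\label{thm:rec}
Assume additive noise with an arbitrary known law, or pure rounding.
\begin{enumerate}
\item[(a)] There are a constant $C$, depending only on $m$, $d$ and the noise, and an estimator with the following property. For all $G\in\cG(n,m,d,n^\alpha)$ and all sources, given $K\ge C\log n$ cascades, it outputs $\highdeg(G)$ and the graph induced on $V\setminus\highdeg(G)$ with high probability. For $m=0$ it therefore recovers $G$.
\item[(b)] Let $m\ge1$ and $d\ge2$. In the additive case, suppose that $\nu$ has a bounded density and a moment. If $K=o(\log n)$, every estimator of $\highdeg(G)$ has worst-case success probability $o(1)$.
\end{enumerate}
\end{theorem}

So for Gaussian errors and pure rounding, the sample complexity of detection lies between $c\log n/\log\log n$ and $C\log n$ for every $\alpha\in(0,1)$.

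\subsection{Discussion and future work}

\begin{itemize}
\item {\bf Sharper bounds.} We do not determine $\alpha_c$ for positive finite decay rates, and a factor $\log\log n$ remains for detection when the rate is infinite.
\item {\bf Growing degrees.} The papers \cite{MS,BMS} allow $d=n^{o(1)}$. Our lower bounds apply to that larger class. So does the proof of Theorem \ref{thm:pos} when $|\widehat\nu|$ is bounded below by an inverse polynomial, as for gamma delays. Theorem \ref{thm:rec}(a) needs fixed $d$, and for additive noise its constant comes from compactness.
\item {\bf Recovery under other errors.} Theorem \ref{thm:rec}(a) does not cover an unknown noise law, or delays followed by rounding. Do $O(\log n)$ cascades still suffice?
\end{itemize}

\section{Technical overview}

\subsection{Detection from one cascade}

Additive noise multiplies the sum $\sum_ve^{\ii\omega T(v)}$ by $\widehat\nu(\omega)$, up to an error of order $\sqrt n$. We expand this sum in powers of $1/\omega$ by applying the generator of the SI process about $\omega/d$ times. Low-degree vertices contribute $O(\sqrt n+ne^{-\omega/(9d)})$, while a vertex of degree $D$ contributes about $D/\omega$. A super-spreader thus dominates at frequencies of order $d\log(n/D)$, and it is visible if $|\widehat\nu|$ is well above $\sqrt n/D$ there.

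\begin{algo}[Detection by Fourier thresholding]\label{alg}
The input consists of the reports of one cascade and a function $b$ with $|\widehat\nu|\le b\le1$. Set $W=160\,md(1-\alpha)\log n$, $\eta=1/(16m)$ and $Z(\omega)=\sum_ve^{\ii\omega Y(v)}$. Declare $\highdeg(G)\ne\emptyset$ if and only if
\begin{equation}\label{eq:test}
|Z(\omega)|>\sqrt n\log n+2ne^{-\omega/(9d)}\,b(\omega)
\end{equation}
on a subset of $[\eta W,W]$ of measure at least $\eta W$.
\end{algo}

The test uses neither the vertex labels nor the starting time. It works for all nonnegative delays because $\widehat\nu$ is then bounded and analytic in a half-plane, which rules out exponential decay.

\subsection{Hiding a super-spreader}

Most of a random cubic graph is infected during a period of constant length. Leaves attached to it therefore resemble the neighbors of a super-spreader, blurred by a fixed density $\rho$. We use $n^{O(\eps)}$ copies of such a graph, reached at random times. The number of leaves on each copy is random and unknown to the observer.

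The transform $\widehat\rho$ decays only exponentially, so the blur can be undone at all frequencies that survive Gaussian noise or rounding, at a cost $n^{\eps}$. The reports from the neighbors of a super-spreader then have nearly the same intensity as a signed combination of the reports from the copies. The resulting change in the numbers of leaves is much smaller than their prior uncertainty.

\subsection{Recovery}

Take snapshots of the cascade on a time grid. Given that no neighbor of $v$ changes state during a step, the odds that $v$ does are an explicit function of its numbers of infected and susceptible neighbors. We test candidate neighborhoods against this identity. To reject a false neighbor $u$, we lengthen a bounded number of edges and produce two likely snapshots that differ only at $u$. Time differences across edges have exponential tails, so their laws are determined by arbitrarily low frequencies, and these survive every additive noise.

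\section{Preliminaries: Infection times and Poisson processes}

We use the standard first-passage representation (see \cite[Section 3]{MS}). The time $T(v)$ is the distance from the source to $v$ under i.i.d.\ $\Exp(1)$ edge weights. After a stopping time, the cascade continues from the infected set with fresh weights. The first lemma is a variant of an estimate in \cite{MS}.

\begin{lemma}\label{lem:early}
The expected number of low-degree neighbors of $u$ infected before $u$ is at most $2\sqrt{d\deg(u)}+1$.
\end{lemma}

\begin{proof}
Let $k=\lceil\sqrt{d\deg(u)}\rceil$. Once $k$ such neighbors are infected, $u$ is infected at rate at least $k$, and further ones are infected at total rate at most $d\deg(u)$. The expectation is thus at most $k+d\deg(u)/k$.
\end{proof}

Let $\Poi(\mu)$ be the law of the Poisson process with finite intensity measure $\mu$.

\begin{lemma}\label{lem:hell}
If $\mu$ and $\mu'=\mu+u_1+u_2$ are nonnegative, then
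$\TV(\Poi(\mu),\Poi(\mu'))^2\le4\int u_1^2/\mu+2\|u_2\|_1$.
\end{lemma}

\begin{proof}
The Hellinger affinity of the two laws is $\exp(-\frac12\int(\sqrt\mu-\sqrt{\mu'})^2)$, so $\TV^2\le\int(\sqrt\mu-\sqrt{\mu'})^2$. Bound the integrand by $(u_1+u_2)^2/\mu$ where $|u_1|\ge|u_2|$, and by $|u_1+u_2|$ elsewhere.
\end{proof}

Bounds of the next type are due to Roos \cite{Roos}. We give a short proof by the Charlier--Parseval method of \cite{ZH}.

\begin{lemma}\label{lem:poi}
Independently for each $w$ in a finite set, with probability $p_w$ place one point in $\R^K$ with density $f_w$. If $s:=(\max_wp_w)\int\max_wf_w\le1/2$, then the resulting point process is within $\sqrt s$ of $\Poi(\sum_wp_wf_w)$ in total variation.
\end{lemma}

\begin{proof}
It suffices to treat the counts $(X_q)$ in the cells $q$ of an arbitrary finite partition, and then refine. Let $\mu_q=\sum_wp_wf_w(q)$, and discard cells with $\mu_q=0$. The Charlier polynomials, defined with multi-indices by $\sum_kC_k(x)u^k=\prod_q(1+u_q)^{x_q}e^{-\mu_qu_q}$, form an orthogonal basis for the product Poisson law, with squared norms $\mu^k/k!$. Moreover
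\[
\sum_k\E[C_k(X)]u^k=\prod_w(1+z_w)e^{-z_w},\qquad z_w=p_w\sum_qf_w(q)u_q.
\]
Take the $u_q$ to be independent circular complex Gaussians with $\E|u_q|^2=1/\mu_q$. The monomials $u^k$ are then orthogonal with squared norms $k!/\mu^k$. Parseval's identity and $|(1+z)e^{-z}|^2\le e^{|z|^2}$ show that the $\chi^2$ divergence from the Poisson law satisfies
\[
1+\chi^2=\E\prod_w|(1+z_w)e^{-z_w}|^2\le\E e^{\sum_w|z_w|^2}=\frac1{\det(I-\Sigma)}\le\frac1{1-s}.
\]
Here $\Sigma$ is the covariance of $(z_w)$, and $\operatorname{tr}\Sigma=\sum_q\sum_wp_w^2f_w(q)^2/\mu_q\le s$. Finally, $\TV\le\frac12\sqrt{\chi^2}$.
\end{proof}

\section{Analysis of Algorithm \ref{alg}: Proof of Theorem \ref{thm:pos}}

Write $H=\highdeg(G)$ and $D_H=\sum_{u\in H}\deg(u)$. For $u\in H$, let $s_u$ be the number of low-degree neighbors of $u$ that are susceptible at time $T(u)$. Put $P(\omega)=\sum_{u\in H}s_ue^{\ii\omega T(u)}$.

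\begin{lemma}\label{lem:fourier}
For $\omega\ge6d$,
\[
\sum_ve^{\ii\omega T(v)}=\frac{\ii}{\omega}P(\omega)+B(\omega)+\Xi(\omega),
\]
where $|B(\omega)|\le2ne^{-\omega/(9d)}+30dD_H/\omega^2$ and $\E|\Xi(\omega)|^2\le8n+2(m+2)^2$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Run Algorithm \ref{alg} with $b\equiv1$ if $a_+(\nu)=0$, and with $b=|\widehat\nu|$ otherwise. Given the infection times, $Z(\omega)$ has mean $\widehat\nu(\omega)\sum_ve^{\ii\omega T(v)}$ and variance at most $n$. By Lemma \ref{lem:fourier}, Chebyshev's inequality and Fubini's theorem, with high probability
\begin{equation}\label{eq:Z}
\big|Z(\omega)-\widehat\nu(\omega)\big(\ii P(\omega)/\omega+B(\omega)\big)\big|\le\sqrt n\log n
\end{equation}
on $[\eta W,W]$ outside a set of measure $o(W)$. If $H=\emptyset$, then \eqref{eq:Z} excludes \eqref{eq:test}, so the test is correct.

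Suppose $H\ne\emptyset$. By Lemma \ref{lem:early}, $S:=\sum_us_u\ge D_H/2$ with high probability. The triangle function has a nonnegative Fourier transform, so
\[
\int_0^W|P(\omega)|^2\Big(1-\frac\omega W\Big)d\omega\ge\frac W2\sum_us_u^2\ge\frac{WS^2}{2m}.
\]
As $|P|\le S$, it follows that $|P|^2\ge S^2/(2m)$ on a subset of $[0,W]$ of measure at least $W/(4m)=4\eta W$.

Using \eqref{eq:cond}, choose $\gamma$ with $160md(1-\alpha)a_+(\nu)<\gamma<\alpha-1/2$. If $a_+(\nu)=0$, also require $\gamma<(1-\alpha)/9$. Then $|\widehat\nu|\ge n^{-\gamma}$ on $[0,W]$ outside a set of measure $o(W)$. Hence this bound, the bound on $|P|$ and \eqref{eq:Z} hold together on a subset of $[\eta W,W]$ of measure at least $2\eta W$. On that set $ne^{-\omega/(9d)}\le Dn^{-(1-\alpha)/9}$ and $d/\omega=o(1)$, so $|B|=o(|P|/\omega)$ and
\[
|Z(\omega)|\ge c\,|\widehat\nu(\omega)|\,D/W-\sqrt n\log n.
\]
By the choice of $\gamma$, this implies \eqref{eq:test} for large $n$.

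Finally, let $\nu$ be supported on $[0,\infty)$. Then $\widehat\nu$ is continuous and bounded on the closed upper half-plane, analytic inside it, and not identically zero. Every such function satisfies $\int_\R|\log|\widehat\nu(\omega)||\,(1+\omega^2)^{-1}d\omega<\infty$ \cite[Chapter II]{Gar}. Dominated convergence gives $\int_0^W|\log|\widehat\nu||=o(W^2)$, and Markov's inequality gives $a_+(\nu)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fourier}]
For a function $f$ on subsets of $V$, let
\[
\nabla_vf(S)=f(S\cup\{v\})-f(S),\qquad \cL f(S)=\sum_{v\notin S\cup H}|\cN(v)\cap S|\,\nabla_vf(S).
\]
Set $F_0(S)=|S\setminus H|$, $F_j=\cL^jF_0$ and $\beta_j=\prod_{l=1}^j(2l+1)d$. We claim that
\begin{equation}\label{eq:grad}
|\nabla_vF_j|\le\beta_j\max\{1,\deg(v)/d\}.
\end{equation}
Let $y_A(S)=\mathbf 1(A\cap S=\emptyset)$. Then $F_0=\sum_{v\notin H}(1-y_{\{v\}})$ and
\[
\cL y_A=\sum_{u\in A\setminus H}\ \sum_{w\in\cN(u)\setminus A}(y_{A\cup\{w\}}-y_A).
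\]
Thus $F_j=\sum_{|A|\le j+1}c_{j,A}y_A$, and $n_j(v):=\sum_{A\ni v}|c_{j,A}|$ satisfies $n_0(v)\le1$ and
\[
n_{j+1}(v)\le2(j+1)d\,n_j(v)+\sum_{u\in\cN(v)\setminus H}n_j(u).
\]
The last sum accounts for the terms in which $v$ is the added vertex $w$. By induction $n_j(v)\le\beta_j\max\{1,\deg(v)/d\}$, which gives \eqref{eq:grad}.

Define $\Phi_j=\sum_ve^{\ii\omega T(v)}\nabla_vF_j(\cI(T(v)^-))$, with $\cI(0^-)=\emptyset$. Let $J_j$ be the part of this sum with $v\in H\cup\{v_0\}$. Compensating the other jumps gives
\[
\Phi_j=J_j+M_j+\int_0^\infty e^{\ii\omega t}F_{j+1}(\cI(t))\,dt,
\]
where $M_j$ is the terminal value of a martingale. Since $F_{j+1}(\emptyset)=F_{j+1}(V)=0$, integration by parts shows that the integral equals $(\ii/\omega)\Phi_{j+1}$. With $k=\lfloor\omega/(6d)\rfloor$ we obtain
\[
\Phi_0=\sum_{j=0}^k\Big(\frac\ii\omega\Big)^jJ_j+\sum_{j=0}^{k-1}\Big(\frac\ii\omega\Big)^jM_j+\Big(\frac\ii\omega\Big)^k(\Phi_k-J_k).
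\]
For $1\le l\le k$ we have $(2l+1)d/\omega\le1/2$, so $\beta_j/\omega^j\le2^{-j}$ for $j\le k$. The last term is therefore at most $n2^{-k}\le2ne^{-\omega/(9d)}$ in modulus. The middle sum is a compensated sum of at most $n$ jumps, each of modulus at most $2$, so its second moment is at most $4n$.

In the first sum, a low-degree source contributes at most $2$. For $u\in H$ we have $\nabla_uF_0=0$ and $\nabla_uF_1(\cI(T(u)^-))=s_u$. By \eqref{eq:grad}, the terms of $u$ with $j\ge2$ total at most $2\beta_2\deg(u)/(d\omega^2)=30d\deg(u)/\omega^2$. Lastly, $\Phi_0$ differs from $\sum_ve^{\ii\omega T(v)}$ by at most $m$. Put the martingale and the two bounded terms into $\Xi$.
\end{proof}

\section{Lower bounds for detection: Proof of Theorem \ref{thm:neg}}\label{sec:neg}

Let $F(z)=(1+e^z)^{-3}$. Let $\rho$ be the density of $\zeta+E$, where $\p(\zeta>z)=F(z)$ and $E\sim\Exp(1)$ is independent. The beta integral gives $\E e^{\ii\omega\zeta}=\Gamma(1+\ii\omega)\Gamma(3-\ii\omega)/2$, so
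\begin{equation}\label{eq:rho}
\widehat\rho(\omega)=\Big(1-\frac{\ii\omega}2\Big)\frac{\pi\omega}{\sinh\pi\omega}.
\end{equation}
The following building block is constructed in Section \ref{sec:cubic}.

\begin{lemma}\label{lem:cubic}
For all large even $N$ there is a connected cubic graph $B$ on $N$ vertices, with diameter $O(\log N)$ and a root $o$, with the following property. There is a function $\tau$ of the cascade from $o$, with $0\le\tau\le\max_wT(w)+\log N$, such that the densities $\rho_w$ of $T(w)-\tau+E$ satisfy
\[
\frac1{N-1}\sum_{w\ne o}\|\rho_w-\rho\|_1\le N^{-1/500}.
\]
\end{lemma}

\subsection{The two distributions of graphs}

Let $\eps=\min\{10^{-4},(1-\alpha)/15\}$ and $K\le(\eps/9)\log n/\log\log n$. In part (b) we only consider $\alpha\le3/4$, so $\eps=10^{-4}$. Set
\begin{gather*}
\ell=\lceil1/\eps\rceil,\qquad M=\lceil n^{10\eps}\rceil,\qquad N=2\lfloor n/(6\ell M)\rfloor,\\
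r=\log^3n,\qquad R=\lceil\log^8n\rceil,\qquad L=(\log n)^{9K}\le n^\eps,\qquad p=1/(L\log n).
\end{gather*}
A quantity is \emph{negligible} if it is $O(n^{-C})$ for every $C$.

Take a binary tree of depth $O(\log n)$ with $\ell M+1$ leaves, rooted at the source, and extend each leaf by a path of $R$ edges. One path ends at a vertex $v_*$. The others end at the roots of copies $B_1,\dots,B_{\ell M}$ of $B$, which we divide into $\ell$ batches of $M$. This fixed graph is the \emph{skeleton}.

Draw $p_1,\dots,p_{\ell M}$ independently and uniformly from $[p,2p]$. Attach a \emph{pendant} vertex to each non-root vertex of $B_j$ independently with probability $p_j$. Under the alternative only, also attach a Poisson number of pendants, with mean $2D$, to $v_*$. The pendants receive the first unused labels in uniformly random order. The remaining labels, in order, form a path attached to the source, so that there are exactly $n$ vertices.

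All degrees other than $\deg(v_*)$ are at most $4$. Formally, we condition the Poisson number to lie in $[D,n/10]$. This changes the law by $o(1)$, and we ignore it below.

We reveal the true infection times of the skeleton, writing $\mathbf T(w)\in\R^K$ for those of $w$. They are independent of the pendants and the $p_j$, and have the same law under both hypotheses. Given these times and the unlabeled point process of the pendants' report vectors, all observations can be simulated without knowing the hypothesis. It therefore suffices to compare the two conditional laws of that point process.

Let $f_w$ be the density of $\mathbf T(w)+\mathbf E$ given the skeleton times, where $\mathbf E\sim\Exp(1)^{\otimes K}$. Let $\gamma_*=f_{v_*}$, and let $\gamma_j$ be the average of $f_w$ over the non-root vertices of $B_j$. These densities are bounded by $1$. Let $\cK$ be the Markov kernel taking true times to reports, acting coordinatewise on signed measures.

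Let $\Gamma_*,\Gamma_j\in\R^K$ be the passage times along the paths. They are independent, with the density $g$ of $\mathrm{Gamma}(R)^{\otimes K}$. With high probability, all times in the binary tree are at most $r$, and $\sum_i(\Gamma_{*,i}-R)^2\le KR\log\log n$. From now on we condition on the tree times and on the path to $v_*$, and assume these bounds. By Stirling's formula, the $\mathrm{Gamma}(R)$ density at $R+x$ is at least $cR^{-1/2}e^{-x^2/R}$ for $|x|\le R/2$. Hence
\begin{equation}\label{eq:g}
g(y)\ge1/L\qquad\text{whenever }\|y-\Gamma_*\|_\infty\le\sqrt R.
\end{equation}
Note that $\sqrt R\ge r\log n$. For $0\le k\le\ell$, the box $Q_k=\mathbf T(v_*)+[-(2k+1)r,(2k+1)r]^K$ has volume at most $L$.

\begin{lemma}\label{lem:cancel}
There are real coefficients $c_j$, determined by the skeleton times, such that $\E\sum_j|c_j|\le2n^{2\eps}$ and $u=\gamma_*-\sum_jc_j\gamma_j$ satisfies the following.
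\begin{enumerate}
\item[(a)] In the setting of Theorem \ref{thm:neg}(a), $\E\|\cK u\|_1=O(n^{-2})$.
\item[(b)] In the setting of Theorem \ref{thm:neg}(b), $u=e^\flat+e'+e''$, where $e^\flat$ and $e'$ are supported on $Q_1$, the quantity $\E\|e''\|_1$ is negligible, and
\[
\|e^\flat\|_\infty\le n^{o(1)},\qquad\|\cK e^\flat\|_1\le2n^{-\kappa},\qquad\E\|e'\|_2\le2n^{-3\eps}.
\]
Here $\kappa=\kappa(\nu)\ge0$, and $\kappa>0$ if $\nu$ has a moment and $a_-(\nu)>0$.
\end{enumerate}
\end{lemma}

Before proving this lemma, we use it to finish the argument.

\begin{proof}[Proof of Theorem \ref{thm:neg}]
For $\mathbf p=(p_j)$, put $\mu_{\mathbf p}=(N-1)\sum_jp_j\gamma_j$. With high probability all skeleton times are at most $2R$, and then $\int\max_wf_w\le(2R+1)^K\le L$. Apply Lemma \ref{lem:poi} with $s\le2/\log n$. Given $\mathbf p$ and the skeleton times, the pendants' reports are within $o(1)$ of $\Poi(\cK\mu_{\mathbf p})$ under the null, and of $\Poi(\cK(\mu_{\mathbf p}+2D\gamma_*))$ under the alternative.

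Set $p_j'=p_j+2Dc_j/(N-1)$, so that $\mu_{\mathbf p}+2D\gamma_*=\mu_{\mathbf p'}+2Du$. With high probability $\sum_j|c_j|\le n^{3\eps}$, in which case
\[
\sum_j|p_j'-p_j|/p\le n^{\alpha-1+14\eps+o(1)}=o(1).
\]
The shift depends only on the skeleton times. Given those times, the laws of $\mathbf p$ and $\mathbf p'$ are therefore within $o(1)$ in total variation, and $p_j'\ge p/2$. It remains to show that, in probability,
\begin{equation}\label{eq:goal}
\TV\big(\Poi(\cK\mu_{\mathbf p'}),\ \Poi(\cK\mu_{\mathbf p'}+2D\cK u)\big)\to0.
\end{equation}
In case (a) this follows from Lemma \ref{lem:hell} with $u_1=0$.

In case (b), $L$ is a fixed power of $\log n$. Consider a unit lattice cube within $\ell^\infty$-distance $2$ of $Q_1$. Passage times inside $B_j$ are at most $r$ except with negligible probability. So by \eqref{eq:g}, the fraction of non-root $w\in B_j$ with $\mathbf T(w)$ in the cube has mean at least $1/(2L)$. These fractions are independent over $j$. By Hoeffding's inequality, with high probability their sum is at least $M/(4L)$ for every such cube. Also $f_w(x)\ge e^{-2K}$ when $x-\mathbf T(w)\in[0,2]^K$. Hence $\mu_{\mathbf p'}\ge n^{1-o(1)}$ on $Q_1$.

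Write $\mu=\mu_{\mathbf p'}$. Positivity of $\cK$ and the Cauchy--Schwarz inequality give, with high probability,
\[
\int\frac{(\cK e^\flat)^2}{\cK\mu}\le\Big\|\frac{e^\flat}\mu\Big\|_\infty\|\cK e^\flat\|_1\le n^{-1-\kappa+o(1)},\qquad
\int\frac{(\cK e')^2}{\cK\mu}\le\int\frac{(e')^2}\mu\le n^{-1-5\eps}.
\]
Lemma \ref{lem:hell}, with $u_1=2D\cK(e^\flat+e')$ and $u_2=2D\cK e''$, now gives \eqref{eq:goal} for $\alpha<\frac12+\frac12\min\{\kappa,5\eps\}$.
\end{proof}

\subsection{Cancelling the super-spreader: Proof of Lemma \ref{lem:cancel}}

We first show that, once noise is applied, a point mass is close to a combination of translates of $\rho^{\otimes K}$.

\begin{lemma}\label{lem:blur}
Assume the setting of Theorem \ref{thm:neg}(a), or additive noise where $\nu$ has a moment and $a_-(\nu)>0$. There is a real measurable function $\pi_t(x)$ of $t,x\in\R^K$ with
\[
|\pi_t(x)|\le n^\eps\prod_{i=1}^Ke^{-c\sqrt{|x_i-t_i|}},\qquad\|\cK(\delta_t-\rho^{\otimes K}*\pi_t)\|_1\le n^{-\kappa}.
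\]
Here $\kappa=2$ in the first case, and $\kappa=\kappa(\nu)>0$ in the second.
\end{lemma}

\begin{proof}
We use even, compactly supported cutoffs $\theta:\R\to[0,1]$ of Gevrey class two, meaning $\|\theta^{(k)}\|_\infty\le C^{k+1}(k!)^2$. If $\psi$ is analytic and bounded by $A$ in a fixed complex neighborhood of the support, Cauchy's estimates give $\|(\theta\psi)^{(k)}\|_\infty\le AC^{k+1}(k!)^2$. Integrating by parts $k$ times and optimizing $k$ bounds the inverse Fourier transform of $\theta\psi$ by $CAe^{-c\sqrt{|x|}}$.

\emph{Additive noise.} Choose $\theta$ supported on $[-1,1]$ with $\sum_{l\in\Z}\theta(\omega-l)=1$. Let $\chi_l$ and $\sigma_l$ have Fourier transforms $\theta(\cdot-l)$ and $\theta(\cdot-l)/\widehat\rho$. Then $\rho*\sigma_l=\chi_l$ and $|\chi_l|=|\chi_0|$. By \eqref{eq:rho}, $|\sigma_l(x)|\le Ce^{\pi|l|}e^{-c\sqrt{|x|}}$. With $\Omega=(\eps/5)\log n$, put
\begin{equation}\label{eq:pi}
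\pi_t(x)=\sum_{l\in\Z^K,\ \|l\|_1\le\Omega}\ \prod_{i=1}^K\sigma_{l_i}(x_i-t_i).
\end{equation}
This is real by the symmetry $l\mapsto-l$. The first bound holds because $\sum_{\|l\|_1\le\Omega}e^{\pi\|l\|_1}\le C^Ke^{4\Omega}$ and $C^K=n^{o(1)}$.

Let $\nu_l=\nu*\chi_l$. Bounding $\nu_l$ through its Fourier transform on $[-X,X]$, and through the moment of $\nu$ outside, gives
\[
\|\nu_l\|_1\le2X\sup_{|\omega-l|\le1}|\widehat\nu(\omega)|+CX^{-\beta}.
\]
Optimizing $X$ yields $\|\nu_l\|_1\le C_be^{-2b|l|}$. This holds for some $b>0$ if $a_->0$, and for every $b$ if $a_-=\infty$. In particular $\nu=\sum_l\nu_l$ in $L^1$. The error in the second bound is thus at most
\[
\sum_{\|l\|_1>\Omega}\prod_i\|\nu_{l_i}\|_1\le C^Ke^{-b\Omega}=n^{-b\eps/5+o(1)}.
\]

\emph{Rounding.} By taking products, it suffices to treat $K=1$, with a constant in place of $n^\eps$ and zero error. Let $w=\rho*\nu*\mathbf 1_{[-h,0]}$, so that $\cK(\rho*\sigma)$ gives mass $(w*\sigma)(kh)$ to $k\in\Z$. The function $\widehat w$ is analytic and nonzero near $[-\pi/h,\pi/h]$. Choose $\theta$ supported in such a neighborhood with $\sum_l\theta(\omega-2\pi l/h)=1$, and set $\widehat\sigma=h\theta/\widehat w$. Fourier inversion gives $(w*\sigma)(kh)=\mathbf 1(k=0)$. Hence
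\[
\pi_t(x)=\sum_k\p\big(\lfloor(t+\xi)/h\rfloor=k\big)\,\sigma(x-kh)
\]
satisfies $\cK(\rho*\pi_t)=\cK\delta_t$. The decay of $\sigma$ and the exponential moment give $|\pi_t(x)|\le Ce^{-c\sqrt{|x-t|}}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cancel}]
Let $e_0=\gamma_*\mathbf 1_{Q_0}$; the mass of $\gamma_*-e_0$ is negligible. For part (b) with $\kappa=0$, take $c_j=0$, $e^\flat=e_0$ and $e'=0$. In all other cases Lemma \ref{lem:blur} applies, and we use the batches one after another.

Suppose that $e_k$ is supported on $Q_k$ and determined by the first $k$ batches, and condition on those batches. Put $\phi=\int\pi_t\,e_k(t)\,dt$, and let $\phi'$ be its restriction to $Q_k+[-r,r]^K$. Then $\|\phi'\|_\infty\le n^\eps\|e_k\|_1$. The $L^1$ and $L^\infty$ norms of $\phi-\phi'$ are negligible multiples of $\|e_k\|_1$.

For $j$ in batch $k+1$, let $o_j$ be the root of $B_j$, and let $\tau_j\in\R^K$ list the values of $\tau$ for its $K$ internal cascades. Set $S_j=\mathbf T(o_j)+\tau_j$. Then $\gamma_j=\gamma_j^0(\cdot-S_j)$, where $(\gamma_j^0,\tau_j)$ depends only on the edge weights inside $B_j$. The cascades are independent, so $\E\gamma_j^0$ is the average of $\rho_w^{\otimes K}$ over $w\ne o$. Lemma \ref{lem:cubic} gives
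\begin{equation}\label{eq:bias}
\|\E\gamma_j^0-\rho^{\otimes K}\|_1\le KN^{-1/500}\le n^{-10\eps}.
\end{equation}
Let $A_j$ be the event $\|\tau_j\|_\infty\le r$, whose complement has negligible probability. Define
\[
c_j=\frac{\phi'(S_j)\,\mathbf 1(A_j)}{M\,g(\Gamma_j)}.
\]
If $c_j\ne0$, then $\|\Gamma_j-\Gamma_*\|_\infty=O(r)$. So \eqref{eq:g} gives $|c_j|\le n^{2\eps}\|e_k\|_1/M$.

Let $\Psi=\sum c_j\gamma_j$, summed over this batch. Integrating first over $\Gamma_j$ cancels the factor $g(\Gamma_j)$ and gives $\E\Psi=\phi'*\E[\gamma_j^0\mathbf 1(A_j)]$. The summands are independent and $\|\gamma_j\|_2\le1$. Together with \eqref{eq:bias}, this yields
\[
\|\E\Psi-\rho^{\otimes K}*\phi\|_\infty\le2n^{-9\eps}\|e_k\|_1,\qquad\E\|\Psi-\E\Psi\|_2^2\le n^{-6\eps}\|e_k\|_1^2.
\]
Define
\[
e_k^\flat=(e_k-\rho^{\otimes K}*\phi)\mathbf 1_{Q_{k+1}},\qquad e_{k+1}=(\rho^{\otimes K}*\phi-\Psi)\mathbf 1_{Q_{k+1}}.
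\]
Both $\rho^{\otimes K}$ and $\E\gamma_j^0$ have negligible mass outside $[-r,r]^K$. So the masses of $|\rho^{\otimes K}*\phi|$ and $\E|\Psi|$ outside $Q_{k+1}$ are negligible multiples of $\|e_k\|_1$. Up to an error of that expected size in $L^1$,
\[
e_k=\Psi+e_k^\flat+e_{k+1}.
\]
Lemma \ref{lem:blur} and $\mathrm{vol}(Q_{k+1})\le n^\eps$ give
\[
\|\cK e_k^\flat\|_1\le2n^{-\kappa}\|e_k\|_1,\qquad\E\|e_{k+1}\|_2\le2n^{-3\eps}\|e_k\|_1,\qquad\E\|e_{k+1}\|_1\le n^{-2\eps}\|e_k\|_1.
\]
Removing the conditioning, $\E\|e_k\|_1\le n^{-2\eps k}$, and hence $\E\sum_j|c_j|\le2n^{2\eps}$.

For (a), use all $\ell$ batches. Then $\E\|e_\ell\|_1\le n^{-2}$ and $\kappa=2$, which proves the claim. For (b), use only the first batch, and take $e^\flat=e_0^\flat$ and $e'=e_1$. By \eqref{eq:pi}, $\rho^{\otimes K}*\phi$ is the convolution of $e_0$ with a sum of at most $(2\Omega+1)^K$ products of the $\chi_l$. Since $\|e_0\|_\infty\le1$ and $K$ is constant, $\|e^\flat\|_\infty\le1+(C\Omega)^K=n^{o(1)}$.
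\end{proof}

\section{The infection profile of a cubic graph: Proof of Lemma \ref{lem:cubic}}\label{sec:cubic}

Give each of $N$ vertices three half-edges and pair them uniformly. The resulting multigraph $B$ is simple with probability bounded away from zero, and is then a uniform cubic graph. With high probability a uniform cubic graph satisfies $\cut(S)\ge c_0|S|$ for all $|S|\le N/2$, where $c_0>0$ is absolute \cite{Bol}. Call such simple graphs \emph{good}. They are connected and have diameter $O(\log N)$.

Run a cascade from a fixed vertex $o$ until the time $\sigma$ at which $k_0=\lceil N^{0.9}\rceil$ vertices are infected. Let $A=\cI(\sigma)$, and define
\[
q=\frac{\cut(A)}{3(N-k_0)},\qquad\tau=\sigma+\log(1/q).
\]
We work on the event $\mathcal A=\{\sigma<\infty,\ \cut(A)\ge c_0k_0\}$, which holds almost surely if $B$ is good. On this event $q$ is of order $N^{-0.1}$, and $\tau$ obeys the stated bounds.

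Let $\cH$ be generated by the trajectory up to $\sigma$ and the pairs of half-edges inside $A$. Since all degrees equal three, the likelihood of the trajectory depends on the pairing only through those pairs. Given $\cH$, the other $\cut(A)$ half-edges of $A$ are therefore matched uniformly to half-edges outside $A$, and the rest are paired uniformly.

Fix $w\notin A$ and $|z|\le z_0:=(\log N)/200$. Put $s=z+\log(1/q)>0$ and
\[
f=\p(T(w)-\tau>z\mid B,\cH).
\]
By symmetry of first-passage distances, $f$ is the probability that a fresh cascade from $w$ avoids $A$ up to time $s$. Likewise, $f^2$ is the probability that two independent such cascades both do.

Run two independent cascades from the root of the $3$-regular tree, independently of $B$. Let $U_1,U_2$ be their sets of non-root vertices infected by time $s$. Let $\mathcal U$ consist of the root, $U_1\cup U_2$, and all their neighbors. Map the tree to $B$ by the covering map that sends the root to $w$. Reveal this map on $\mathcal U$ one edge at a time, never continuing past a vertex mapped into $A$.

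At the $j$th step, as long as $j\le\sqrt N$, the new image lies in $A$ with probability $q+O(j/N)$ and repeats an earlier image with probability $O(j/N)$. So, outside an event of probability $O(|\mathcal U|^2/N)$, the revealed map is injective, and the revealed vertices mapped into $A$ are those selected by independent marks of probability $q$. On this event each tree cascade, stopped at time $s$ or at its first marked vertex, can be coupled to agree with a cascade in $B$.

The number of boundary edges of a tree cascade is a Yule process started from $3$. Thus $|U_i|+3$ is a sum of three independent geometric variables of mean $e^s$, and $\E|\mathcal U|^2/N=O(e^{2s}/N)=O(N^{-0.7})$. Consequently,
\begin{align*}
\E[f\mid\cH]&=\E(1-q)^{|U_1|}+O(N^{-0.7})=\big(1+q(e^s-1)\big)^{-3}+O(N^{-0.7})=F(z)+O(N^{-0.1}),\\
\E[f^2\mid\cH]&=\E(1-q)^{|U_1\cup U_2|}+O(N^{-0.7})\le\E[f\mid\cH]^2+q\,\E|U_1\cap U_2|+O(N^{-0.7}).
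\end{align*}
The Chernoff bound $\p(\mathrm{Gamma}(k)\le s)\le e^{0.45s}1.45^{-k}$ and the inequality $1.45^2>2$ give
\[
\E|U_1\cap U_2|=\sum_{k\ge1}3\cdot2^{k-1}\,\p(\mathrm{Gamma}(k)\le s)^2=O(e^{0.9s}).
\]
Since $qe^{0.9s}=q^{0.1}e^{0.9z}=O(N^{-1/200})$, we conclude that $\E[|f-F(z)|\mid\cH]=O(N^{-1/400})$ on $\mathcal A\cap\{w\notin A\}$.

For good $B$, let $F_w(z)=\p(T(w)-\tau>z\mid B)$ and $\delta_w=\int_{-z_0}^{z_0}|F_w-F|$. Only a fraction $O(N^{-0.1})$ of the vertices lie in $A$. By Jensen's and Markov's inequalities, there is a good $B$ for which the average of $\delta_w$ is $O(N^{-1/400}\log N)$. Fix this graph.

Monotonicity of $F_w$ and $F$ gives $|F_w(z)-F(z)|\le\delta_w+O(e^{-z_0})$ for $|z|\ge z_0$. By the diameter bound, the integral of $|F_w-F|$ over $|z|\ge\log^2N$ is $O(1/N)$. Hence the Wasserstein distances $\int_\R|F_w-F|$ have average $O(N^{-1/400}\log^3N)$. Translating the $\Exp(1)$ density by $x$ changes it by at most $2|x|$ in $L^1$, so $\|\rho_w-\rho\|_1\le2\int|F_w-F|$. The lemma follows. \qed

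\section{Recovering the network: Proof of Theorem \ref{thm:rec}}

Under pure rounding, use the time grid $h\Z$. Under additive noise, set $h=1$ and use a uniformly random translate of $\Z$. Let $\overline\p$ be the joint law of the grid and a cascade chosen uniformly from the $K$ cascades.

Fix $v$ and $U\subseteq V\setminus\{v\}$ with $|U|\le2d$. The \emph{pattern} at a grid time $t$ is $\{w\in U\cup\{v\}:T(w)<t\}$. For $S\subseteq U$ and $u\ne v$, define
\begin{align*}
q_0(U,S)&=\overline\p(\text{the pattern is $S$ at two consecutive grid times}),\\
q_1(U,S)&=\overline\p(\text{the pattern is $S$ at exactly one grid time, and $S\cup\{v\}$ at the next}),\\
\beta(u,v)&=\overline\p(T(u)<t\le T(v)\text{ for some grid time }t).
\end{align*}
The grid includes negative times, so $q_0(U,\emptyset)=1$ and $q_1(U,\emptyset)=0$. A low-degree vertex $v$ is infected at rate at most $d$, so for such $v$,
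\begin{equation}\label{eq:beta}
e^{-dh}\,\overline\p(T(u)<T(v))\le\beta(u,v)\le\overline\p(T(u)<T(v)).
\end{equation}
For a candidate neighborhood $A$ with $|A|\le d$, let
\[
\psi_A(S)=|A\cap S|\int_0^he^{(|A\cap S|-|A\setminus S|)t}\,dt.
\]
There are constants $\psi^*,\psi_*>0$, depending only on $d$ and $h$, such that $\psi_A\le\psi^*$ and
\begin{equation}\label{eq:gap}
\psi_A(S\cup\{u\})-\psi_A(S)\ge\psi_*\qquad\text{for }u\in A\setminus S.
\end{equation}
The proof rests on three lemmas.

\begin{lemma}\label{lem:odds}
If $\cN(v)\subseteq U$, then $q_1(U,S)=\psi_{\cN(v)}(S)\,q_0(U,S)$ for all $S\subseteq U$.
\end{lemma}

\begin{lemma}\label{lem:two}
There is $c_1=c_1(m,d,h)>0$ such that, if $v$ and $u\in U$ are low-degree, then some $S\subseteq U\setminus\{u\}$ has
$\min\{q_0(U,S),\,q_0(U,S\cup\{u\})\}\ge c_1\beta(u,v)$.
\end{lemma}

\begin{lemma}\label{lem:est}
For every $\eta>0$ there is $C$ such that, from $K\ge C\log n$ cascades, one can compute sets $\cC(v)$ and estimates $\widehat q_0,\widehat q_1,\widehat\beta$ with the following property. With high probability, for every $v$ we have $\cN(v)\subseteq\cC(v)$, and the estimates have error at most $\eta$ for all $U\subseteq\cC(v)$ with $|U|\le2d$ and all $u\in\cC(v)$.
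\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:rec}(a)]
Let $\beta_0=e^{-dh}/2$, and apply Lemma \ref{lem:est} with
\[
\eta<\min\Big\{\frac{\beta_0}4,\ \frac{c_1\beta_0\psi_*}{16(1+\psi^*)}\Big\}.
\]
Call a set $A\subseteq\cC(v)$ with $|A|\le d$ \emph{admissible} for $v$ if
\[
|\widehat q_1(U,S)-\psi_A(S)\widehat q_0(U,S)|\le(1+\psi^*)\eta
\]
whenever $A\subseteq U\subseteq\cC(v)$, $|U|\le2d$ and $S\subseteq U$. Draw an arrow $u\to v$ if $u$ belongs to some admissible set for $v$ and $\widehat\beta(u,v)\ge\beta_0/2$. Declare a vertex high-degree if it has more than $d+m$ outgoing arrows. Join two other vertices if there is an arrow between them in either direction.

Let $v$ be low-degree. By Lemma \ref{lem:odds}, $\cN(v)$ is admissible. By \eqref{eq:beta}, we thus have $u\to v$ for every $u\in\cN(v)$ with $\overline\p(T(u)<T(v))\ge1/2$. So each edge between low-degree vertices carries an arrow. By Lemma \ref{lem:early}, each high-degree $u$ has at least $\deg(u)-m-4\sqrt{d\deg(u)}-2>d+m$ outgoing arrows.

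Conversely, suppose that $u\to v$ for two non-adjacent low-degree vertices. Then $\beta(u,v)\ge\beta_0/4$. Take an admissible $A\ni u$, let $U=A\cup\cN(v)$, and take $S$ from Lemma \ref{lem:two}. Adding $u$ to $S$ does not change $\psi_{\cN(v)}$. By \eqref{eq:gap}, one of the sets $S'\in\{S,S\cup\{u\}\}$ therefore satisfies
\[
|\psi_A(S')-\psi_{\cN(v)}(S')|\,q_0(U,S')\ge c_1\beta_0\psi_*/8.
\]
Admissibility and Lemma \ref{lem:odds} bound the left side by $2(1+\psi^*)\eta$, a contradiction. So every arrow between low-degree vertices is an edge. In particular, a low-degree vertex has at most $d+m$ outgoing arrows, and the output is correct.
\end{proof}

\subsection{Local patterns: Proofs of Lemmas \ref{lem:odds} and \ref{lem:two}}

\begin{proof}[Proof of Lemma \ref{lem:odds}]
For $S=\emptyset$ both sides vanish. Otherwise, condition on the history up to the first grid time with pattern $S$, if there is one, and draw fresh weights. Let $j=|\cN(v)\cap S|$ and $l=|\cN(v)\setminus S|$. Let $\mathcal B$ be the event that, in $G-v$, no vertex of $U\setminus S$ is infected within time $h$. It is independent of the weights of the edges at $v$.

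The next pattern is $S$ exactly when $\mathcal B$ holds and the $j$ edges from $S$ to $v$ have weights at least $h$. This has probability $\p(\mathcal B)e^{-jh}$. It is $S\cup\{v\}$ exactly when $\mathcal B$ holds, the least of those weights is some $t<h$, and the other $l$ weights at $v$ are at least $h-t$. This has probability
\[
\p(\mathcal B)\int_0^hje^{-jt}e^{-l(h-t)}dt=\p(\mathcal B)e^{-jh}\,\psi_{\cN(v)}(S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two}]
Write $\beta=\beta(u,v)$. Suppose first that $u$ is the source with probability at least $\beta/2$. Requiring all weights at $u$ to exceed $2h$ gives $q_0(U,\{u\})\ge e^{-2dh}\beta/2$, so $S=\emptyset$ works.

Otherwise, with probability at least $\beta/2$, the vertex $u$ is not the source and $t:=T(u)<T(v)$. Consider such a configuration of weights, and let $e$ be the edge that infects $u$. Let $\mathcal F$ consist of the other edges at $u$, together with all edges at low-degree vertices $w\in U\cup\{v\}$ with $T(w)>t$. Put $\Delta=(m+2)h$. Let $T'$ be the infection times after adding $\Delta$ to every weight in $\mathcal F$. Let $T''$ be the times after also adding $\Delta$ to the weight of $e$.

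Times below $t$ are unchanged in both configurations, and $T'(u)=t$, while $T''(u)\ge t+\Delta$. Each vertex $w$ as above, including $v$, is delayed past $t+\Delta$. A path from the source that passes through $u$ and continues must use an edge of $\mathcal F$, so it has weight at least $t+\Delta$ in both configurations. Paths avoiding $u$ have the same weight in both. Therefore
\[
\min\{T'(y),t+\Delta\}=\min\{T''(y),t+\Delta\}\qquad\text{for all }y\ne u.
\]
The interval $(t,t+\Delta]$ contains $m+2$ grid times, and between them the pattern of $T'$ can only gain high-degree vertices. So two consecutive grid times have the same pattern $S\cup\{u\}$, with $S\subseteq U\setminus\{u\}$. At those times the pattern of $T''$ is $S$.

The edges involved lie in a fixed set of at most $J=(2d+1)d$ edges. Hence some value of $(\mathcal F,e,S)$ occurs with probability at least $\beta/(2^{J+2d+1}d)$. Adding $\Delta$ to the weights of a fixed set of at most $J$ edges maps any event to one whose probability is at least $e^{-J\Delta}$ times as large. Applying this to $\mathcal F$ and to $\mathcal F\cup\{e\}$ proves both bounds.
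\end{proof}

\subsection{Removing the noise: Proof of Lemma \ref{lem:est}}

Under pure rounding the patterns are observed. Take $\cC(v)=V\setminus\{v\}$ and use empirical frequencies. Hoeffding's inequality and a union bound over $O(n^{2d+1})$ statistics prove the claim.

Now consider additive noise. Each of $q_0,q_1,\beta$ is the expectation of a function of $X=(T(w)-T(v))_{w\in U}$, where $U=\{u\}$ in the case of $\beta$. Only finitely many functions occur. They are bounded, and they are continuous because moving one time by $x$ crosses a point of the random grid with probability at most $|x|$.

Let $\cP_k$ be the weakly compact set of laws on $\R^k$ whose coordinates satisfy $\p(|X_j|>x)\le e^{-x}$ for all $x\ge0$. For any law $Q$ on $\R^k$, let $Q^\nu$ be the law of $(X_j+\xi_j-\xi_0)_{j\le k}$, where $X\sim Q$ and the $\xi_j\sim\nu$ are independent. We claim that, for arbitrary laws $Q_s$,
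\begin{equation}\label{eq:inj}
Q\in\cP_k\ \text{ and }\ Q_s^\nu\to Q^\nu\quad\Longrightarrow\quad Q_s\to Q.
\end{equation}
Indeed, the $Q_s$ are tight, and any limit point $Q'$ has $(Q')^\nu=Q^\nu$. Since $\widehat\nu$ is nonzero near the origin, the characteristic functions of $Q'$ and $Q$ agree near the origin. They therefore have the same moments. As $Q$ has exponential tails, $Q'=Q$.

Metrize weak convergence by $\mathrm{dist}(Q,Q')=\sum_l2^{-l}|\int g_l\,d(Q-Q')|$, where $(g_l)$ is dense in the unit ball of $C_0(\R^k)$. Let $Q_{v,U}$ be the law of $X$ under $\overline\p$. The empirical law $E_{v,U}$ of the vectors $(Y_i(w)-Y_i(v))_{w\in U}$ has mean $Q_{v,U}^\nu$. Fix $\delta>0$. Applying Hoeffding's inequality to finitely many $g_l$ shows that, for $K\ge C(\delta)\log n$, with high probability
\begin{equation}\label{eq:emp}
\mathrm{dist}(E_{v,U},Q_{v,U}^\nu)\le\delta\qquad\text{for all $v$ and all }|U|\le2d.
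\end{equation}
Let $\cC(v)$ be the set of $w\ne v$ for which $\mathrm{dist}(E_{v,\{w\}},Q^\nu)\le\delta$ for some $Q\in\cP_1$. If $w\in\cN(v)$, then $|T(w)-T(v)|$ is at most the weight of the edge $vw$, so $Q_{v,\{w\}}\in\cP_1$ and $w\in\cC(v)$. For $U\subseteq\cC(v)$, choose $\widehat Q\in\cP_{|U|}$ minimizing $\mathrm{dist}(\widehat Q^\nu,E_{v,U})$, and compute the estimates under $\widehat Q$.

For small enough $\delta$, \eqref{eq:emp} forces all errors to be at most $\eta$. Otherwise there are $\delta_s\to0$ and instances with error above $\eta$, with true laws $Q_s$, empirical laws $E_s$ and fits $\widehat Q_s$. We may assume that they share the dimension $k$ and the function being estimated. The noisy version of each marginal of $Q_s$ is within $2\delta_s$ of that of a member of $\cP_1$. By compactness and \eqref{eq:inj}, along a subsequence every marginal converges to a member of $\cP_1$. Along a further subsequence, $Q_s\to Q\in\cP_k$. Then $E_s\to Q^\nu$, so $\widehat Q_s^\nu\to Q^\nu$ by minimality, and $\widehat Q_s\to Q$ by \eqref{eq:inj}. The error thus tends to zero, a contradiction. \qed

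\subsection{Optimality: Proof of Theorem \ref{thm:rec}(b)}

Join the source to the center of a star with $\lceil D\rceil$ leaves, and place the remaining vertices on a path attached to the source. Choose the label $J$ of the center uniformly among the $\lceil D\rceil+1$ labels of the star. Reveal the true infection times $t_1,\dots,t_K$ of the center, which are i.i.d.\ $\Exp(1)$ and independent of $J$. Comparing with the law under which all these labels report as leaves, we see that the mutual information between $J$ and the data is at most $K\lambda$, where
\[
\lambda=\E\,\mathrm{KL}\big(\cK\delta_{t_1}\,\big\|\,\cK(\delta_{t_1}*\Exp(1))\big).
\]
By Fano's inequality the success probability is at most $(K\lambda+\log2)/\log D$. It remains to check that $\lambda<\infty$.

Under pure rounding, $\lambda=-\E\log(1-e^{-(h-(t_1\bmod h))})$, which is finite because $t_1\bmod h$ has a bounded density. Under additive noise with density $f$, let $g=f*\Exp(1)$. Then $g(x)\ge e^{-1}\nu([\lfloor x\rfloor,x])$. Given $\lfloor\xi\rfloor=k$, the ratio $\nu([k,\xi])/\nu([k,k+1])$ is uniform on $(0,1)$. Hence
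\[
\lambda=\E\log\frac{f(\xi)}{g(\xi)}\le\log\|f\|_\infty+2+\mathrm{Ent}(\lfloor\xi\rfloor).
\]
The Shannon entropy on the right is finite because $\nu$ has a moment. \qed

\end{document}
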